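\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em}

\begin{document}
\begin{center}
{\Large\bf Unique and Near-Regular Tensor Products of Matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all pairs of matroids \(M,N\) such that every minor of \(M\)
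has exactly one tensor product with every minor of \(N\). No
representability is assumed. The connected simple pairs form three explicit
families, there are fourteen excluded pairs, and the product is unique even
among real-valued polymatroids. A tensor product of simple nonfree matroids
is near-regular exactly when its factors are ternary and form such a pair.
The classification of regular products by Fu, Ma, and Wang is the binary
case. For regular, near-regular, or uniform factors, uniqueness for the pair
itself already implies uniqueness for its minors. This fails in general: two
projective geometries of rank at least three over the same prime field have
a unique tensor product.
\end{abstract}

\section{Introduction}
Let \(M,N\) be finite matroids. A \emph{tensor product} of \(M\) and \(N\),
in the sense of Las Vergnas \cite{lv}, is a matroid \(P\) on
\(E(M)\times E(N)\) such that
\begin{equation}\label{eq:def}
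 r_P(X\times Y)=r_M(X)\,r_N(Y)\qquad(X\subseteq E(M),\ Y\subseteq E(N)).
\end{equation}
If \(A,B\) represent \(M,N\) over a common field, then \(M[A\otimes B]\) is
a tensor product, which we call a \emph{Kronecker product}. A pair may have
several tensor products, or none. We ask when \eqref{eq:def} determines
\(P\) as a labelled matroid, and when \(P\) is near-regular.

A binary matroid is \emph{series--parallel} if it has no \(M(K_4)\)-minor,
and \emph{outerplanar} if in addition it has no \(M(K_{2,3})\)-minor. Fu,
Ma, and Wang \cite{fmw} proved that a Kronecker product of simple nonfree
binary matroids is regular if and only if, up to exchanging the factors,
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3.5em]
\item each component of \(M\) is a circuit or a coloop, and \(N\) is
outerplanar; or
\item each component of \(M\) is a triangle or a coloop, and \(N\) is
series--parallel.
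\end{enumerate}
They also proved that the product is cographic exactly in case (R1), and
that it is never graphic. We show that (R1) and (R2) are the binary part of
a classification of all pairs of matroids.

Call \((M,N)\) \emph{determinate} if every minor of \(M\) has exactly one
tensor product with every minor of \(N\). A pair \emph{occurs in} \((M,N)\)
if, in one of its two orders, its members are isomorphic to minors of \(M\)
and \(N\), respectively. Put
\[
 \cA=\{M(K_4),\mathcal W^3,Q_6,P_6,R_6,U_{3,6}\},\qquad
 \cC=\{M(K_4-e),\,U_{2,4}\oplus_2U_{2,3},\,U_{3,5}\}.
\]
Let \(\cB\) consist of the duals of the four loopless rank-two matroids on
six elements whose parallel classes have size at most two. Thus \(\cB\)
contains \(M(K_{2,3})\) and \(U_{4,6}\). The fourteen \emph{excluded pairs}
are
\begin{gather*}
 (U_{2,3},N)\ \ (N\in\cA),\qquad (U_{3,4},N)\ \ (N\in\cB),\\
 (M(K_4-e),N)\ \ (N\in\cC),\qquad (U_{2,4},U_{2,4}).
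\end{gather*}
Finally, let \(G\) be a loopless plane graph whose outer face is bounded by
a Hamilton cycle, possibly of length two. A \(2\)-sum of \(M(G)\) and
\(U_{2,n}\), \(n\ge3\), along an edge of that cycle is called \emph{capped
outerplanar}. For \(n=3\) the \(2\)-sum just subdivides the edge.

\begin{maintheorem}
Let \(M,N\) be arbitrary matroids.
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The pair \((M,N)\) is determinate.
\item No excluded pair occurs in \((M,N)\).
\item Whenever \(M',N'\) are the simplifications of components of \(M,N\)
of rank at least two, one of the following holds, up to exchanging \(M'\)
and \(N'\):
\begin{enumerate}[label=\textup{(D\arabic*)},leftmargin=3em]
\item \(M'\cong U_{2,n}\) with \(n\ge3\), and \(N'\) is series--parallel;
\item \(M'\cong U_{2,3}\), and \(N'\) is a series--parallel extension of
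\(U_{2,n}\) or \(U_{n-2,n}\) with \(n\ge4\);
\item \(M'\) is a circuit, and \(N'\) is capped outerplanar or \(U_{3,5}\).
\end{enumerate}
\end{enumerate}
\item If \((M,N)\) is determinate, with tensor product \(P\), then \(r_P\)
is the only real-valued polymatroid function satisfying \eqref{eq:def}. If
both factors have positive rank, then \(P\) is representable over a given
field if and only if both factors are.
\item Let \(M,N\) be simple and nonfree, and let \(P\) be any tensor product
of them. The following are equivalent: \(P\) is near-regular; \(P\) is
representable over \(\GF(3)\) and over some field of characteristic two;
\(M,N\) are ternary and \((M,N)\) is determinate.
\item In the situation of \textup{(iii)}, \(P\) is regular if and only if
\(M,N\) are binary and \((M,N)\) is determinate, that is, if and only if
\textup{(R1)} or \textup{(R2)} holds up to exchange. It is cographic exactly
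in case \textup{(R1)}, and never graphic. It is binary if and only if it is
the Kronecker product of \(\GF(2)\)-representations of \(M\) and \(N\).
\end{enumerate}
\end{maintheorem}

The ternary pairs in (D1)--(D3) are obtained by requiring \(n\le4\)
throughout and omitting \(U_{3,5}\). Thus (iii) lists all near-regular
products of simple nonfree matroids, and shows that they are also all the
sixth-root-of-unity products. The next theorem concerns uniqueness for the
pair itself, with no condition on minors.

\begin{theorem}\label{thm:plain}
\leavevmode
\begin{enumerate}
\item Suppose that \(M,N\) are both sixth-root-of-unity matroids, or both
uniform. Then they have exactly one tensor product if and only if
\((M,N)\) is determinate.
\item Two projective geometries of rank at least three over the same prime
field have exactly one tensor product.
\end{enumerate}
\end{theorem}

By (i), two simple nonfree regular matroids have a unique tensor product
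exactly in cases (R1) and (R2). By (ii), any two simple matroids
representable over the same prime field are restrictions of a pair with a
unique product. Uniqueness for the pair itself therefore has no
characterization by forbidden minors. We do not describe all pairs with
this weaker property, and we do not classify dyadic products.

The closest earlier work is \cite{fmw}, where the three binary excluded
pairs were found as the obstructions to regularity. A sequel \cite{fmw2}
studies integral representations and exceptional characteristics for
regular factors. Huang, Liang, Wang, and Wang \cite{hlww} proved that every
representation of a tensor product of connected simple matroids comes from
representations of the factors. Apart from the link with determinacy,
part~(iv) of the Main Theorem can be obtained by combining \cite{fmw} with
\cite{hlww}; the new assertions are (i)--(iii). B\'erczi et al.\
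\cite{coupling,skew} developed tensor products of polymatroid functions. In
\cite{skew} they identified the tensor square of \(U_{2,3}\) and constructed
the freest product of a rank-three matroid with a uniform matroid. Tyomkyn
\cite{tyomkyn} showed that the generic Kronecker product of two uniform
matroids need not be their freest tensor product.

Our uniqueness proof is a counting argument. In a minimal counterexample,
some set of the size of a basis must be sparse on every proper union of
fibres, and none of the three families has room for such a set.
Representability then follows without any construction, because all
Kronecker products of the pair coincide.

Section~\ref{sec:prelim} contains the background.
Section~\ref{sec:tools} reduces to the three families and proves
uniqueness. Section~\ref{sec:class} proves the two theorems above. The
calculations for the excluded pairs are in Section~\ref{sec:calc}.

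\section{Preliminaries and basic properties}\label{sec:prelim}
\subsection{Matroid and graph preliminaries}
Our notation is that of Oxley \cite{oxley}. In particular, \(\oplus_2\)
denotes a \(2\)-sum and \(R_6=U_{2,4}\oplus_2U_{2,4}\). A
\emph{series--parallel extension} of a matroid is the result of a possibly
empty sequence of series and parallel extensions. We use the following
known results.

\begin{fact}[Tutte; Bixby \cite{bixby}]\label{f:bixby}
In a connected nonbinary matroid, every element belongs to some
\(U_{2,4}\)-minor.
\end{fact}

\begin{fact}[Walton; Oxley {\cite[Section~12.2]{oxley}}]\label{f:wo}
A \(3\)-connected matroid whose rank and corank are at least three has a
minor in \(\cA\setminus\{R_6\}\).
\end{fact}

\begin{fact}[Cunningham--Edmonds {\cite[Section~8.3]{oxley}}]\label{f:tree}
A connected matroid with at least three elements is built by \(2\)-sums,
along the edges of a tree, from circuits, cocircuits, and \(3\)-connected
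matroids with at least four elements. Each piece is isomorphic to a minor.
The matroid is series--parallel exactly when no piece of the third kind
occurs.
\end{fact}

The leaves of the tree show that a connected series--parallel matroid with
at least three elements has a series or parallel pair avoiding any given
element. Hence the series--parallel extensions of a connected matroid \(U\)
of rank at least two are the matroids obtained by \(2\)-summing connected
series--parallel matroids onto distinct elements of \(U\).

\begin{fact}[{\cite[Lemma~3.3]{fmw}}]\label{f:outer}
Series--parallel matroids are graphic. Cycle matroids of outerplanar graphs
are outerplanar, and every simple outerplanar matroid is the cycle matroid
of a simple outerplanar graph.
\end{fact}

A \(2\)-connected outerplanar graph has an embedding whose outer face is
bounded by a Hamilton cycle \(Z\). In any loopless plane graph with such a
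cycle, \emph{every bond meets \(Z\) in exactly two edges}. Otherwise four
vertices of \(Z\) would alternate between the two connected sides of the
bond, and two disjoint paths would cross.

\begin{fact}[Whittle \cite{whittle}]\label{f:whittle}
A matroid is near-regular if and only if it is representable over every
field with at least three elements. It is a sixth-root-of-unity matroid if
and only if it is representable over \(\GF(3)\) and \(\GF(4)\).
\end{fact}

\begin{lemma}\label{lem:small}
Let \(N\) be connected and simple. If \(r(N)\ge2\), then \(N\) has a
\(U_{2,3}\)-minor. If \(r(N)\ge3\), then \(N\) has a \(U_{3,4}\)-minor, and
either \(N\) is a circuit or it has a minor in \(\cC\).
\end{lemma}
\begin{proof}
Any circuit gives the first assertion. Let \(r(N)\ge3\). If all circuits
were triangles, then any two elements would lie in a triangle. For
independent \(a,b,c\), take a third point \(d\) on the line \(ab\) and a
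third point \(g\) on \(cd\). Then \(\{a,b,c,g\}\) is a circuit, a
contradiction. So there is a circuit \(C\) with \(|C|\ge4\), which gives a
\(U_{3,4}\)-minor.

Suppose \(C\ne E(N)\). By connectedness \(N/C\ne N\backslash C\), so some
circuit \(K\) of \(N/C\) is independent in \(N\). Then \(N|(C\cup K)\) is
connected of corank two. It has at least three series classes, and its
circuits are their complements. The class sizes are not \((1,1,1,1)\),
since \(|C\cup K|\ge5\), and not \((a,1,1)\), since \(N\) is simple. We can
therefore choose five elements, at most two from each class. Contracting
the others leaves a connected simple matroid of rank three on five
elements. These matroids are the members of \(\cC\).
\end{proof}

\subsection{Minors, direct sums, and parallel elements}
A \emph{polymatroid product} of \(M,N\) is an increasing submodular function
\(\rho\) from the subsets of \(E(M)\times E(N)\) to \(\RR\) that satisfies
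\eqref{eq:def} in place of \(r_P\). Submodularity gives
\(\rho(S)\le\rho(S')+|S\setminus S'|\) for \(S'\subseteq S\), and
\begin{equation}\label{eq:span}
 S'\subseteq S,\ \ \rho(S')=\rho(S)
 \quad\Longrightarrow\quad
 \rho(S'\cup Z)=\rho(S\cup Z)\ \text{ for all }Z.
\end{equation}
The sets \(\{e\}\times E(N)\) and \(E(M)\times\{f\}\) are the \emph{fibres}.
The next lemma is standard for matroid products \cite{anderson,skew}, and
holds symmetrically in the first factor.

\begin{lemma}\label{lem:basic}
Let \(\rho\) be a polymatroid product of \(M,N\), let \(Y\subseteq E(N)\),
and put \(R=E(M)\times Y\).
\begin{enumerate}
\item The restriction of \(\rho\) to \(R\) is a polymatroid product of \(M\)
and \(N|Y\). The function \(S\mapsto\rho(S\cup R)-\rho(R)\) on the
complement of \(R\) is a polymatroid product of \(M\) and \(N/Y\).
\item If \(Y\) is a union of components, then
\(\rho(S)=\rho(S\cap R)+\rho(S\setminus R)\) for all \(S\).
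\item If \(f,f'\) are parallel in \(N\), then replacing \((e,f')\) by
\((e,f)\) in a set does not change its value under \(\rho\).
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) only the contraction needs proof. Let \(X\subseteq E(M)\) and
\(Y\subseteq Y'\subseteq E(N)\). Submodularity gives
\[
 \rho((X\times Y')\cup R)\le r_M(X)\bigl(r_N(Y')-r_N(Y)\bigr)+r(M)r_N(Y).
\]
Choose bases \(I\subseteq I'\) of \(X\subseteq E(M)\) and \(J\subseteq J'\)
of \(Y\subseteq Y'\). Since \(\rho(I'\times J')=|I'\times J'|\), the
function \(\rho\) is cardinality on subsets of \(I'\times J'\). The subset
\((I\times J')\cup(I'\times J)\) shows that equality holds.

In (ii), the values of \(\rho\) on \(R\) and its complement add up to its
total value, and the assertion follows by submodularity. Part (iii) follows
from \eqref{eq:span}.
\end{proof}

In particular, if a pair occurs in \((M,N)\), then every tensor product of
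\(M,N\) has a tensor product of that pair as a minor.

\subsection{Representations of tensor products}
Replacing \(A\) or \(B\) by a projectively equivalent matrix does not change
\(M[A\otimes B]\). A binary matroid has at most one representation over a
given field up to projective equivalence \cite[Proposition~6.6.5]{oxley}.
The following lemma is due to Huang, Liang, Wang, and Wang
\cite[Theorem~1.3]{hlww}; see also \cite[Proposition~2.1]{fmw2}. We include
a short proof.

\begin{lemma}\label{lem:kron}
If a tensor product of connected simple matroids \(M,N\) is representable
over \(\F\), then it is a Kronecker product over \(\F\).
\end{lemma}
\begin{proof}
Let the vectors \(v_{e,f}\) represent the product, and let \(V_f\) be the
span of the fibre at \(f\). For a basis \(J\) of \(N\), the whole span is
\(\bigoplus_{j\in J}V_j\), with projections \(\pi_j\). Let \(f\notin J\)
have fundamental circuit \(C_f\). Then \(v_{e,f}\) is a combination, with
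nonzero coefficients, of the \(v_{e,j}\) with \(j\in C_f\cap J\). So
\(\pi_j|V_f\) is zero if \(j\notin C_f\). Otherwise it is an isomorphism
onto \(V_j\) that sends each \(v_{e,f}\) to a multiple of \(v_{e,j}\).

The bipartite graph joining \(f\) to \(C_f\cap J\) is connected, because
\(N\) is. Use the isomorphisms along a spanning tree to identify all
\(V_f\) with one space \(V\). Each \(v_{e,f}\) becomes a nonzero multiple of
a vector \(a_e\) that does not depend on \(f\), and the \(a_e\) represent
\(M\). Each \(\pi_j|V_f\) becomes an endomorphism of \(V\) having every
\(a_e\) as an eigenvector. Since \(M\) is connected, it is a scalar
\(b_{jf}\). Thus \(v_{e,f}\) is a nonzero multiple of
\(a_e\otimes(b_{jf})_{j\in J}\), and any fibre \(\{e\}\times E(N)\) shows
that \((b_{jf})\) represents \(N\).
\end{proof}

\section{Reduction to three families and uniqueness}\label{sec:tools}
\subsection{Reduction to three families}
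We first record what is needed about the excluded pairs. The proof is
postponed to Section~\ref{sec:calc}.

\begin{proposition}\label{prop:excluded}
\leavevmode
\begin{enumerate}
\item Every excluded pair has two different Kronecker products. If one of
its members is nonbinary, both products can be taken over \(\RR\).
\item No tensor product of an excluded pair is representable both over
\(\GF(3)\) and over a field of characteristic two.
\end{enumerate}
\end{proposition}

The next lemma is a special case of a theorem of Chaourar and Oxley
\cite{co}.

\begin{lemma}\label{lem:A}
A connected matroid of rank at least two has no minor in \(\cA\) if and
only if it is series--parallel or is a series--parallel extension of
\(U_{2,n}\) or \(U_{n-2,n}\) with \(n\ge4\).
\end{lemma}
\begin{proof}
The members of \(\cA\) are simple and cosimple, of rank and corank three.
So they are not minors of \(U_{2,n}\) or \(U_{n-2,n}\), and series and
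parallel extensions do not create them as minors. None is series--parallel.

Conversely, suppose that there is no minor in \(\cA\), and apply
Fact~\ref{f:tree}. By Fact~\ref{f:wo}, each piece of the third kind is
\(U_{2,n}\) or \(U_{n-2,n}\) with \(n\ge4\). If there were two such pieces,
the matroid would be a \(2\)-sum of two connected nonbinary matroids.
Fact~\ref{f:bixby}, applied to the basepoint on both sides, would give an
\(R_6\)-minor. So there is at most one such piece, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:B}
A connected simple matroid \(N\) of rank at least two has no minor in
\(\cA\cup\cB\) if and only if it is capped outerplanar or \(U_{3,5}\).
\end{lemma}
\begin{proof}
The matroid \(U_{3,5}\) is too small to have such a minor. Let
\(N=U_{2,n}\oplus_2M(G)\) be capped outerplanar with basepoint \(e\), and
put \(L=E(U_{2,n})\setminus\{e\}\). By Lemma~\ref{lem:A} it has no minor in
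\(\cA\). Suppose it has a minor \(N_1\in\cB\). Circuits of \(N_1\) have at
least four elements, so \(N_1\) retains at most two elements of \(L\). If
an element of \(L\) is contracted, then \(N_1\) is a minor of \(M(G)\) with
\(e\) replaced by a parallel class. Otherwise \(N_1\) is a minor of
\(M(G)\) with \(e\) subdivided. In both cases \(N_1\) is outerplanar. This
is impossible, since the members of \(\cB\) other than \(M(K_{2,3})\) are
nonbinary.

Conversely, suppose that \(N\ne U_{3,5}\) has no minor in \(\cA\cup\cB\). We
claim that \(N=U_{2,n}\oplus_2N_0\) with \(n\ge3\) and \(N_0\) connected and
series--parallel. If \(N\) is series--parallel, it has a series pair, and
the claim holds with \(n=3\). Otherwise, by Lemma~\ref{lem:A}, \(N\) arises
from \(U=U_{2,n}\) or \(U_{n-2,n}\), \(n\ge4\), by \(2\)-summing connected
series--parallel matroids \(N_x\), each with at least three elements, onto
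the elements \(x\) of a set \(X\). Since \(N\) is simple, \(r(N_x)\ge2\), so
\(N_x\) has a \(U_{2,3}\)-minor using \(x\). Hence, for any subset of \(X\),
adding one element in series with each of its members turns \(U\) into a
minor of \(N\). Now \(\cB\) contains \(U_{4,6}\), the single-element series
extension of \(U_{3,5}\), and the series extension of \(U_{2,4}\) at two
different elements. It follows that \(U=U_{2,n}\) and \(|X|\le1\). This
proves the claim, with \(N_0=U_{1,2}\) if \(X\) is empty.

Delete from \(N\) all but two elements \(a,b\) of \(U_{2,n}\). The result
\(U_{2,3}\oplus_2N_0\) is connected, simple, and outerplanar. It is
therefore \(M(H)\) for a \(2\)-connected simple outerplanar graph \(H\). The
bond \(\{a,b\}\) lies on the outer Hamilton cycle of \(H\). Thus
\(N_0\cong M(H/a)\), with the outer edge \(b\) as basepoint, and \(N\) is
capped outerplanar.
\end{proof}

\begin{theorem}\label{thm:reduction}
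Let \(M,N\) be connected simple matroids of rank at least two. No excluded
pair occurs in \((M,N)\) if and only if, up to exchange, \((M,N)\) satisfies
\textup{(D1)}, \textup{(D2)}, or \textup{(D3)}.
\end{theorem}
\begin{proof}
Suppose that no excluded pair occurs. Both factors have \(U_{2,3}\)-minors,
so neither has a minor in \(\cA\). They do not both have \(U_{2,4}\)-minors,
so we may assume that \(M\) is binary, and hence series--parallel. If
\(r(N)=2\), then (D1) holds after exchange. If \(r(M)=2\), then
\(M\cong U_{2,3}\), and Lemma~\ref{lem:A} gives (D1) or (D2).

Let both ranks be at least three. By Lemma~\ref{lem:small}, both factors
have \(U_{3,4}\)-minors, so neither has a minor in \(\cB\). If neither were
a circuit, both would have minors in \(\cC\), and that of \(M\) would be
\(M(K_4-e)\), the only binary member. This is excluded. So one factor is a
circuit, and Lemma~\ref{lem:B} gives (D3).

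For the converse, consider an excluded pair with one member a minor of
\(M\). Its other member lies in \(\cA\cup\{U_{2,4}\}\) in case (D1), in
\(\cA\) in case (D2), and in \(\cA\cup\cB\) in case (D3). By
Lemmas~\ref{lem:A} and~\ref{lem:B}, it is not a minor of \(N\).
\end{proof}

\subsection{Uniqueness for the three families}
The family (D3) is handled by a weighting.

\begin{lemma}\label{lem:weight}
Let \(N\) be capped outerplanar or \(U_{3,5}\). There are nonnegative
weights \(w\) on \(E(N)\) such that \(w(E(N))>r(N)\) and \(w(D)\le2\) for
every cocircuit \(D\).
\end{lemma}
\begin{proof}
For \(U_{3,5}\), give each element weight \(2/3\). Otherwise write
\(N=U_{2,n}\oplus_2M(G)\), with basepoint \(e\) on the outer Hamilton cycle
\(Z\), and put \(L=E(U_{2,n})\setminus\{e\}\). Give weight \(1\) to the
edges of \(Z\setminus\{e\}\), weight \(1/(n-2)\) to the \(n-1\) elements of
\(L\), and weight \(0\) elsewhere. The total weight exceeds \(|Z|=r(N)\).

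There are three kinds of cocircuits. A bond of \(G\) avoiding \(e\) has
weight \(2\). The set \(L\) has weight \((n-1)/(n-2)\le2\). The remaining
cocircuits consist of a bond through \(e\), with \(e\) removed, and \(n-2\)
elements of \(L\). They have weight \(1+1\).
\end{proof}

\begin{theorem}\label{thm:unique}
If no excluded pair occurs in \((M,N)\), then \(M,N\) have a tensor product
\(T\), and every polymatroid product \(\rho\) of \(M,N\) equals \(r_T\).
\end{theorem}
\begin{proof}
We use induction on \(|E(M)|+|E(N)|\); the hypothesis passes to minors. The
result is clear if a factor has at most one element. If a factor is
disconnected or has a parallel pair, then \(T\) is obtained from smaller
products by a direct sum or by adding parallel elements, and \(\rho=r_T\)
by Lemma~\ref{lem:basic}(ii) or (iii). So let both factors be connected and
simple, of rank at least two. By Theorem~\ref{thm:reduction}, we may assume
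(D1), (D2), or (D3). Both factors are then representable over \(\RR\). Let
\(T\) be a Kronecker product and put \(d=r(M)r(N)\).

Call a \(d\)-element set \(B\) \emph{good} if \(\rho(B)\) and \(r_T(B)\) are
both equal to \(d\) or both at most \(d-1\). Otherwise call it \emph{bad}.

\smallskip\noindent\emph{Step 1: it suffices to show that no set is bad.}
Assume this. Then \(\rho\) is cardinality on the independent sets of \(T\).
Let \(C\) be a circuit of \(T\), let \(c\in C\), and extend
\(C\setminus\{c\}\) to a basis \(B\). For \(b\in B\setminus C\), the set
\((B\setminus\{b\})\cup\{c\}\) is dependent, so its value under \(\rho\) is
at most \(d-1\), whereas \(\rho(B\cup\{c\})=d\). By submodularity, adding
\(b\) to any subset of \((B\setminus\{b\})\cup\{c\}\) raises \(\rho\) by at
least one. Hence \(\rho(C)\le d-|B\setminus C|=\rho(C\setminus\{c\})\). By
\eqref{eq:span}, every set has the same value under \(\rho\) as a maximal
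independent subset of it. Thus \(\rho=r_T\).

\smallskip\noindent\emph{Step 2: every bad set \(B\) satisfies}
\begin{equation}\label{eq:sparse}
 |B\cap(E(M)\times Y)|<r(M)\,r_N(Y)
 \qquad(\varnothing\ne Y\subsetneq E(N)),
\end{equation}
\emph{and the same with the factors exchanged.} Put \(R=E(M)\times Y\). By
induction and Lemma~\ref{lem:basic}(i), \(\rho\) and \(r_T\) agree on
subsets of \(R\) and on supersets of \(R\). If \(B\cap R\) were dependent in
\(T\), both \(\rho(B)\) and \(r_T(B)\) would be at most \(d-1\). So
\(B\cap R\) is independent. If \eqref{eq:sparse} fails, then \(B\cap R\) is
a basis of \(T|R\), and \eqref{eq:span} gives
\[
 \rho(B)=\rho(B\cup R)=r_T(B\cup R)=r_T(B).
\]
This contradicts the badness of \(B\).

\smallskip\noindent\emph{Step 3: cases \textup{(D1)} and \textup{(D2)}.}
Here \(r(M)=2\). Suppose that \(B\) is bad. Taking \(Y=\{f\}\) and
\(Y=E(N)\setminus\{f\}\) in \eqref{eq:sparse} shows that \(B\) meets each
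fibre \(E(M)\times\{f\}\) exactly once. Therefore \(|E(N)|=2r(N)\), and
\(|Y|<2r_N(Y)\) for every nonempty proper subset \(Y\). The complement of a
series pair would violate this inequality. So the simple matroid \(N\) has
no series or parallel pair. This rules out (D1). In case (D2) it forces
\(N\) to be \(U_{2,n}\) or \(U_{n-2,n}\), and then \(n=4\). By Step~2,
\(B\) meets each of the three fibres \(\{e\}\times E(N)\) at most once. This
contradicts \(|B|=4\).

\smallskip\noindent\emph{Step 4: case \textup{(D3)}.}
Let \(M=U_{m-1,m}\), and suppose that \(B\) is bad. For \(e\in E(M)\) put
\(B_e=\{f:(e,f)\in B\}\), and let \(F_e\) be its closure in \(N\). Each
\(B_e\) is independent, as in Step~2. So \(F_e\) has corank
\(c_e=r(N)-|B_e|\), and
\[
 \sum_e c_e=m\,r(N)-(m-1)r(N)=r(N).
\]
The complement of \(F_e\) is a union of \(c_e\) cocircuits. With the weights
of Lemma~\ref{lem:weight},
\[
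 \sum_{f\in E(N)}w(f)\,|\{e:f\notin F_e\}|
 =\sum_e w(E(N)\setminus F_e)\le2r(N)<2w(E(N)).
\]
Hence some \(f\) lies in \(F_e\) for at least \(m-1\) values of \(e\). For
each of them, replace \(B_e\) by a basis of \(F_e\) containing \(f\). By
\eqref{eq:span}, this changes neither \(\rho(B)\) nor \(r_T(B)\), so the new
set is bad. It has at least \(m-1=r(M)\) elements in \(E(M)\times\{f\}\),
contrary to \eqref{eq:sparse}.
\end{proof}

\section{Classification theorems}\label{sec:class}
\subsection{The Main Theorem and its consequences}
\begin{proof}[Proof of the Main Theorem]
(i) Proposition~\ref{prop:excluded}(i) shows that (a) implies (b).
Theorem~\ref{thm:unique}, applied to each pair of minors, gives the
converse. All members of excluded pairs are connected and simple, of rank at
least two. So an excluded pair occurs in \((M,N)\) exactly when it occurs in
a pair \((M',N')\) as in (c). Theorem~\ref{thm:reduction} now shows that (b)
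and (c) are equivalent.

(ii) The first assertion is Theorem~\ref{thm:unique}. If both factors are
representable over \(\F\), then a Kronecker product over \(\F\) is a tensor
product, and so equals \(P\). Conversely, when both ranks are positive, each
factor is the restriction of \(P\) to a fibre.

(iii) The first condition implies the second by Fact~\ref{f:whittle}. Under
the second, both factors are ternary, and no excluded pair occurs, by
Lemma~\ref{lem:basic}(i) and Proposition~\ref{prop:excluded}(ii). Now assume
the third. Both factors have \(U_{2,3}\)-minors, so neither has a minor in
\(\cA\). The matroids \(U_{2,5}\) and \(U_{3,5}\) are not ternary. By
Lemma~\ref{lem:A}, each component of either factor is therefore
series--parallel or a series--parallel extension of \(U_{2,4}\). Thus both
factors are representable over every field with at least three elements. By
(ii), so is \(P\).

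(iv) If \(P\) is regular, its factors are binary, and they form a
determinate pair by (iii). Conversely, binary determinate factors have no
\(M(K_4)\)-minor, so they are regular, and \(P\) is regular by (ii). If
\(P\) is binary, apply Lemma~\ref{lem:kron} to each pair of components. With
Lemma~\ref{lem:basic}(ii), this shows that \(P\) is the Kronecker product
over \(\GF(2)\); the converse is clear. Regular, graphic, and cographic
matroids are binary. The remaining assertions thus follow from the theorem
of \cite{fmw} quoted in the introduction, since under (R1) or (R2) the pair
has a regular product and hence no other.
\end{proof}

By \cite[Theorem~4.7]{fmw}, a Kronecker product of three simple nonfree
binary matroids is nonregular. This also extends.

\begin{corollary}
Let \(M_1,M_2,M_3\) be simple nonfree matroids, and let \(Q\) be a tensor
product of \(M_1\) and \(M_2\). Then \((Q,M_3)\) is not determinate, and no
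tensor product of \(Q\) and \(M_3\) is a sixth-root-of-unity matroid.
\end{corollary}
\begin{proof}
The unique tensor square of \(U_{2,3}\) is \(M^*(K_{3,3})\)
\cite[Proposition~3.5]{fmw}. It is a minor of \(Q\) and has an
\(M(K_4)\)-minor. So \((U_{2,3},M(K_4))\) occurs in \((Q,M_3)\), and
Proposition~\ref{prop:excluded} applies.
\end{proof}

\subsection{Uniqueness without the condition on minors}
\begin{proof}[Proof of Theorem~\ref{thm:plain}\textup{(i)}]
Suppose that \(M,N\) have exactly one tensor product. If both are
sixth-root-of-unity matroids, their Kronecker products over \(\GF(3)\) and
\(\GF(4)\) coincide. By Proposition~\ref{prop:excluded}(ii), no excluded
pair occurs.

Now let both be uniform, and suppose that an excluded pair occurs. It
consists of uniform matroids, one of them nonbinary, and so has two
different real Kronecker products. Every real representation of a minor of a
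uniform matroid is induced by a representation of the whole matroid: add
generic columns, and do the same in the dual. Deleting or contracting a
fibre of \(M[A\otimes B]\) gives the Kronecker product of the induced
representations \cite[proof of Proposition~2.3]{fmw}. Hence \(M,N\) have two
different Kronecker products, a contradiction.

In both cases \((M,N)\) is determinate. The converse is immediate.
\end{proof}

Explicitly, two nonfree uniform matroids of rank at least two have a unique
tensor product in exactly the following cases. One is a circuit and the
other is a circuit, \(U_{2,n}\), or \(U_{3,5}\); or one is \(U_{2,3}\) and
the other has corank two.

Step~2 of the next proof is essentially Cooperstein's bound on the
generating rank of the point--hyperplane geometry over a prime field
\cite{cooperstein}. We give the argument in full.

\begin{proof}[Proof of Theorem~\ref{thm:plain}\textup{(ii)}]
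Let \(V,W\) be vector spaces over \(\GF(p)\) of dimensions \(m,n\ge3\). Let
\(P\) be a tensor product of their projective geometries, and let \(T\) be
the Kronecker product. We name points by vectors, and write \(V'\times W'\)
for the set of pairs of points of subspaces \(V',W'\). For a nonzero
bilinear form \(\beta\) on \(V'\times W'\), let \(H_\beta\) be the set of
pairs on which it vanishes. Closures are taken in \(P\), so a closed set
meets each fibre in a subspace.

\smallskip\noindent\emph{Step 1: if \(H_\beta\) does not span
\(V'\times W'\), then it is a flat of \(P|(V'\times W')\).}
Suppose that its closure \(S\) contains \((x,y)\in V'\times W'\) with
\(\beta(x,y)\ne0\). Then \(\{x\}\times W'\subseteq S\). Let \(x'\) lie
outside the left radical. A vector space is not a union of two proper
subspaces, so some \(y'\) has \(\beta(x,y')\ne0\ne\beta(x',y')\). It follows
in turn that \(V'\times\{y'\}\) and \(\{x'\}\times W'\) lie in \(S\). The
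fibres at points of the radical lie in \(H_\beta\). So \(S\) contains
\(V'\times W'\).

\smallskip\noindent\emph{Step 2: if \(\beta\) is nondegenerate on subspaces
of dimension \(k\), then \(r_P(H_\beta)\le k^2-1\).}
The case \(k=1\) is trivial. For \(k=3\), view \(H_\beta\) as the set of
incident point--line pairs of a projective plane. Let \(S\) be the closure
of the eight pairs formed by the vertices and sides of a quadrilateral. Call
a point or line \emph{full} if all incident pairs containing it lie in
\(S\); two such pairs suffice. The four vertices are full. So is the line
through two full points, and so is the common point of two full lines. Four
points in general position generate the plane, because \(p\) is prime. Thus
\(H_\beta\subseteq S\).

For \(k=2\), extend \(\beta\) to a nondegenerate form on subspaces of
dimension three. By the case \(k=3\) and Step~1, its zero set is a flat of
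the corresponding restriction. So \(H_\beta\) is a proper flat of
\(P|(V'\times W')\).

For \(k\ge4\) use induction. Choose \(x,y\) with \(\beta(x,y)=1\), put
\(V_0=y^\perp\) and \(W_0=x^\perp\), and choose \(u_0\in V_0\),
\(w_0\in W_0\) with \(\beta(u_0,w_0)=1\). Let \(S\) be the closure of
\[
 \bigl(H_\beta\cap(V_0\times W_0)\bigr)\cup(\{x\}\times W_0)
 \cup(V_0\times\{y\})\cup\{(x+u_0,\,y-w_0)\}.
\]
Its rank is at most \((k-1)^2-1+2(k-1)+1=k^2-1\). For \(u\in V_0\), the
space \(u^\perp\) is spanned by \(y\) and \(u^\perp\cap W_0\). Hence \(S\)
contains every member of \(H_\beta\) whose first coordinate is in \(V_0\),
and likewise every member whose second coordinate is in \(W_0\). The
remaining members are the pairs \((x+u,\,y-w)\) with \(u\in V_0\),
\(w\in W_0\), and \(\beta(u,w)=1\). Since \(W_0\) cuts a hyperplane from
\((x+u)^\perp\), the set \(S\) contains all or none of the remaining members
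with a given \(u\). The same holds for a given \(w\). The bipartite graph on
nonzero \(u\) and \(w\) defined by \(\beta(u,w)=1\) is connected, because
any two independent vectors on one side have a common neighbour. So
\(H_\beta\subseteq S\).

\smallskip\noindent\emph{Step 3.}
Let \(\beta\) be a form of rank \(k\ge1\) on \(V\times W\), with radicals
\(V_1,W_1\) and complements \(V',W'\) to them. By submodularity,
\(Z=(V_1\times W)\cup(V\times W_1)\) has rank at most \(mn-k^2\). Closing up
first in one coordinate and then in the other shows that \(Z\) and
\(H_\beta\cap(V'\times W')\) together span \(H_\beta\). By Step~2,
\(r_P(H_\beta)\le mn-1\), and by Step~1, \(H_\beta\) is a flat of \(P\).
Every hyperplane of \(T\) has the form \(H_\beta\). So \(T\) is a quotient
of \(P\) of the same rank, and \(P=T\).
\end{proof}

\section{Proof of Proposition~\ref{prop:excluded}}\label{sec:calc}
Suppose that a tensor product of an excluded pair is representable over
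\(\GF(3)\) and in characteristic two. Then both factors are ternary, and by
Lemma~\ref{lem:kron} the product is a Kronecker product over both fields.
For part (ii) it therefore suffices to show, for each ternary pair, that no
Kronecker product over \(\GF(3)\) equals one in characteristic two. For the
three binary pairs, part (i) then follows as well.

A circuit is represented by vectors \(d_1,\dots,d_m\) with sum zero, and
\(\sum_i d_i\otimes v_i=0\) if and only if \(v_1=\dots=v_m\). Hence, for
independent sets \(I_1,\dots,I_m\) of the second factor,
\begin{equation}\label{eq:circuit}
 \bigcup_i\,(\{i\}\times I_i)\ \text{is dependent}
 \iff\bigcap_i\operatorname{span}(I_i)\ne0.
\end{equation}

\subsection{The pairs \((U_{2,3},N)\) with \(N\in\cA\)}
Label the columns of \([\,I_3\mid D\,]\) by \(a_1,a_2,a_3,b_1,b_2,b_3\),
where
\[
 D=\begin{bmatrix}x&1&1\\1&y&s\\1&1&z\end{bmatrix},\qquad s\ne0.
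\]
The \(2\times2\) minors of \(D\) are
\[
 xy-1,\ \ xs-1,\ \ s-y,\ \ x-1,\ \ xz-1,\ \ z-1,\ \ 1-y,\ \ z-s,\ \ yz-s,
\]
and \(\det D=x(yz-s)-y-z+s+1\). Let \(B\) be the set in \eqref{eq:circuit}
given by the lines \(a_1b_1,a_2b_2,a_3b_3\). Their equations are
\(v_2=v_3\), \(v_1=v_3\), and \(v_2=sv_1\). So \(B\) is dependent exactly
when \(s=1\).

Work over \(\RR\) with \(s\in\{1,2\}\). At \(x=y=z=0\), none of the listed
minors vanishes, nor does \(\det D\). Setting none, one, two, or all three
of \(x,y,z\) to zero and choosing the others generically thus gives
\(U_{3,6}\), \(P_6\), \(Q_6\), and \(\mathcal W^3\). Taking \(x=0\),
\(y=3\), \(z=s/3\) gives \(R_6\). In each case the two values of \(s\) give
the same labelled matroid and different products.

The ternary members of \(\cA\) are \(M(K_4)\), \(\mathcal W^3\), and
\(R_6\). With a fixed suitable labelling, all their representations have the
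displayed form up to projective equivalence, since the six off-diagonal
entries are nonzero and five can be scaled to \(1\).

For \(M(K_4)\) we have \(x=y=z=0\) and \(s=-1\). So \(B\) is dependent
exactly in characteristic two.

For \(\mathcal W^3\) we have \(x=y=z=0\) and \(s\notin\{0,-1\}\). So \(B\)
is dependent over \(\GF(3)\) and independent in characteristic two.

For \(R_6\) we have \(x=0\), \(s=yz\), and \(y,z\notin\{0,1\}\). The set
\(B'\) given by the lines \(a_1b_1,a_2b_3,a_3b_2\) is dependent exactly when
\(y=z\). Over \(\GF(3)\) we have \(y=z=-1\), so \(B\) and \(B'\) are both
dependent. In characteristic two this would give \(y^2=1\), and hence
\(y=1\), which is impossible.

\subsection{The pairs \((U_{3,4},N)\) with \(N\in\cB\)}
Represent \(N^*\) by
\begin{gather*}
 p_1=(1,0),\qquad p_2=(0,1),\qquad p_3=(1,1),\\
 q_1=(1,x),\qquad q_2=(y,1),\qquad q_3=(1,z),
\end{gather*}
labelled so that every parallel pair has the form \(\{p_i,q_i\}\). The
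linear relations among these vectors are the linear functionals on the
four-dimensional space representing \(N\). Consider the relations
\[
 \begin{array}{ll}
 \varphi_1:\ p_1+p_2-p_3,&\varphi_2:\ (yz-1)p_1-zq_2+q_3,\\[2pt]
 \varphi_3:\ (x-z)p_2-q_1+q_3,\quad&
 \varphi_4:\ (xy-1)p_3+(1-y)q_1+(1-x)q_2.
 \end{array}
\]
The support of \(\varphi_i\) is a three-element circuit of \(N^*\). Its
complement \(I_i\) is an independent hyperplane of \(N\), which spans
\(\ker\varphi_i\). By \eqref{eq:circuit}, the set
\(B=\bigcup_i(\{i\}\times I_i)\) is dependent exactly when the
\(\varphi_i\) are linearly dependent.

Any two supports share an element that lies in no other support. So a
dependence \(\sum c_i\varphi_i=0\) has all \(c_i\ne0\), and we may take
\(c_2=1\). The coordinates \(q_3,q_1,p_1\) give \(c_3=-1\),
\(c_4=-1/(1-y)\), and \(c_1=1-yz\). The coordinate \(q_2\) then requires
\begin{equation}\label{eq:inv}
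 1-x+z(1-y)=0,
\end{equation}
and \eqref{eq:inv} makes the coordinates \(p_2,p_3\) vanish too. Thus \(B\)
is dependent if and only if \eqref{eq:inv} holds.

If \(N^*\) has three parallel pairs, then \((x,y,z)=(0,0,1)\), and \(B\) is
dependent exactly in characteristic two. If it has two, we may take
\(x=y=0\) and \(z\notin\{0,1\}\), and \(B\) is dependent exactly when
\(z=-1\). This always holds over \(\GF(3)\), never holds in characteristic
two, and may hold or fail over \(\RR\). The other two members of \(\cB\) are
not ternary. For one parallel pair, compare the real triples \((3,0,2)\) and
\((3,0,4)\). For \(U_{4,6}\), compare \((3,2,-2)\) and \((3,2,4)\).

\subsection{The pairs \((M(K_4-e),N)\) with \(N\in\cC\)}
Represent \(M(K_4-e)\) by \(g_0,\dots,g_4\) with \(g_1+g_2=g_0=g_3+g_4\).
Then \(\sum_i g_i\otimes v_i=0\) if and only if \(v_1=v_2\), \(v_3=v_4\),
and \(v_0+v_1+v_3=0\). Every member of \(\cC\) has a four-element circuit,
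so we may represent \(N\) by the standard basis vectors \(f_1,f_2,f_3\),
together with \(f_4=(1,1,1)\) and \(f_5=(x,y,z)\). Let \(B\) consist of the
nine pairs that join \(g_0,\dots,g_4\) to the elements of
\[
 \{f_5\},\quad\{f_1,f_2\},\quad\{f_3,f_4\},\quad\{f_1,f_3\},\quad
 \{f_2,f_4\},
\]
respectively. In a dependence on \(B\), the vector \(v_1\) is a multiple of
\((1,1,0)\) and \(v_3\) is a multiple of \((1,0,1)\). So \(B\) is dependent
exactly when \(f_5\) lies in their span, that is, when \(x=y+z\).

For \(N=M(K_4-e)\) we have \(f_5=(0,1,1)\), and \(B\) is dependent exactly
in characteristic two. For \(N=U_{2,4}\oplus_2U_{2,3}\) we have
\(f_5=(0,1,z)\) with \(z\notin\{0,1\}\), and \(B\) is dependent exactly when
\(z=-1\). This is the same condition as in the preceding subsection. For the
nonternary matroid \(U_{3,5}\), compare the real vectors \(f_5=(3,1,2)\) and
\(f_5=(4,1,2)\).

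\subsection{The pair \((U_{2,4},U_{2,4})\)}
Represent the first factor by \((1,0),(0,1),(1,1),(1,\lambda)\), labelled
\(1,2,3,4\), and the second likewise with \(\mu\) in place of \(\lambda\).
Here \(\lambda,\mu\notin\{0,1\}\). In each of the sets
\[
 \{(1,1),(2,2),(3,3),(4,4)\},\qquad\{(1,2),(2,1),(3,3),(4,4)\},
\]
the first two tensors are standard basis vectors. The remaining
\(2\times2\) determinants are \(\lambda-\mu\) and \(\lambda\mu-1\), up to
sign. Over \(\RR\), the first may vanish or not. Over \(\GF(3)\), both
vanish. In characteristic two they cannot both vanish, since
\(\lambda^2=1\) forces \(\lambda=1\). This completes the proof of
Proposition~\ref{prop:excluded}.\qed

\end{document}
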